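\documentclass[a4paper,11pt]{article}

\usepackage{framed}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\DeclareMathOperator{\mad}{mad}
\DeclareMathOperator{\sep}{sep}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{obs}{Observation}
\newtheorem{thm}{Theorem}
\newtheorem{lma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{openproblem}{Open Problem}

\title{Assigning times to keep temporal paths short:\\ the altitude of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
When the edges of a graph are active one at a time, anything that spreads through the graph must follow edges in increasing order of time. The altitude $f(G)$ is the length of a longest increasing path, minimised over all orderings of the edges; $f^*(G)$ is the analogous quantity for trails.

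An argument of Graham and Kleitman from 1973 shows that $f^*(G)$ is at least the maximum average degree $\mad(G)$. We prove that this is tight up to an additive constant for every graph: $f(G)\le f^*(G)\le\lceil\mad(G)\rceil+5$. It follows that the largest altitude of a graph of arboricity $k$ is $2k+O(1)$. The previous upper bound, from 2001, was $3k$.

We also prove that computing the altitude is $\NP$-hard, which answers an open question. Finally, we determine the largest altitude of $k$-degenerate graphs and of bipartite planar graphs exactly, and we lower the bound for planar graphs from $9$ to $8$.
\end{abstract}

\section{Introduction}

Suppose that the contacts in a network are fixed, but that we may choose the order in which they take place. A disease or a piece of information can then travel only along paths on which the times increase, and a good order limits its progress. Enright, Meeks and Skerman \cite{EMS} measured this progress by the number of vertices reachable from one source. Another natural measure is the length of the longest chain of transmissions.

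The second measure goes back to Chv\'atal and Koml\'os \cite{CK}, and its optimal value is called the \emph{altitude} of the graph. Much of the literature concerns complete graphs \cite{BKPSTW,CCS,GK,Milans}. If chains may revisit vertices, then the argument of Graham and Kleitman \cite{GK} shows that every ordering of a graph of average degree $d$ contains a chain of length at least $d$. In graphs of large girth such a chain is a path, so the same bound holds for the altitude \cite{Alon}.

Two general ways of constructing good orderings are known. Listing the classes of a proper edge colouring one after another gives altitude at most $\Delta+1$, where $\Delta$ is the maximum degree. This is nearly best possible for regular graphs \cite{Alon,Yuster}, but says little when the degrees vary. For such graphs, Roditty, Shoham and Yuster \cite{RSY} showed that a union of $k$ forests has altitude at most $3k$. This gives $9$ for planar graphs and $6$ for bipartite planar graphs; they also found planar graphs of altitude at least $5$. A union of $k$ forests has average degree less than $2k$, so the upper and lower bounds differ by a factor of $3/2$. To our knowledge this gap has not been narrowed since.

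The computational side has also remained open. Katreni\v{c} and Semani\v{s}in \cite{KS} proved that it is $\NP$-hard to find a longest increasing path under a \emph{given} ordering. Whether it is $\NP$-hard to compute the altitude itself is recorded as an open question by Martinsson \cite{Martinsson}.

In this paper we close the gap up to an additive constant, and we answer the complexity question. We start from the method of \cite[Sections 2.2 and 2.3.2]{EMS}. There, the edges are split into simple pieces which are activated in turn, and a tree is ordered by the parity of its layers, so that no temporal path can cross many layers. Applied to $k$ forests, this method recovers the bound $3k$. We show that a forest really costs each vertex only two steps, and that the third is paid only when the parity of the vertex changes from one forest to the next. The main task is then to choose the forests and the parities together, so that every vertex changes parity a bounded number of times.

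Section~\ref{sec:notation} contains our definitions and a local description of good orderings. The problems are stated in Section~\ref{sec:problems} and the results in Section~\ref{sec:summary}. We prove hardness in Section~\ref{sec:hard} and the general upper bound in Section~\ref{sec:general}, which can be read independently of Section~\ref{sec:hard}. Degenerate and planar graphs are treated in Section~\ref{sec:special}.

\subsection{Model, notation, and first observations on increasing trails}
\label{sec:notation}

Graphs are finite and simple, and $[n]=\{1,\dots,n\}$. An \emph{ordering} of $G=(V,E)$ is a bijection $t\colon E\to[|E|]$. An \emph{increasing trail} is a walk along which $t$ strictly increases. It is an \emph{increasing path} if it repeats no vertex, and its \emph{length} is its number of edges. The \emph{altitude} $f(G)$ is the least $K$ such that some ordering has no increasing path longer than $K$. We define $f^*(G)$ in the same way with trails in place of paths.

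The \emph{maximum average degree} $\mad(G)$ is the largest average degree of a subgraph of $G$. The \emph{arboricity} of $G$ is the least number of forests covering its edges. We call $G$ \emph{$k$-degenerate} if its vertices can be listed so that each has at most $k$ earlier neighbours. A $k$-degenerate graph has arboricity at most $k$, and a graph of arboricity at most $k$ has $\mad(G)<2k$.

\begin{obs}\label{obs:girth}
We have $f(G)\le f^*(G)$. If the girth of $G$ exceeds $K+1$, then every trail of length $K+1$ is a path, so $f(G)\le K$ if and only if $f^*(G)\le K$.
\end{obs}

Activating one set of edges before another gives the following counterpart of the decomposition lemma of \cite{EMS}.

\begin{obs}\label{obs:sum}
If $E$ is partitioned into $E_1$ and $E_2$, then $f^*(G)\le f^*((V,E_1))+f^*((V,E_2))$.
\end{obs}

It will be convenient to replace orderings by a local structure. Give each vertex $K$ \emph{cells}, numbered $1,\dots,K$. In a \emph{$K$-timetable}, each edge is of one of two kinds.
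\begin{itemize}
\item A \emph{shared} edge has a number $c\in[K]$, and occupies cell $c$ at both of its ends.
\item A \emph{directed} edge has a \emph{label} $a\in[K-1]$. It occupies cells $a$ and $a+1$ at its tail, and no cell at its head.
\end{itemize}
We impose two conditions.
\begin{enumerate}
\item[(T1)] No cell of any vertex is occupied twice.
\item[(T2)] No vertex has an incoming edge and an outgoing edge with the same label.
\end{enumerate}
The next proof develops the vertex labelling used in \cite{GK}.

\begin{lma}\label{lma:timetable}
A graph $G$ has a $K$-timetable if and only if $f^*(G)\le K$.
\end{lma}
\begin{proof}
Take a $K$-timetable. For an edge $e$ and an end $v$ of $e$, define an interval $J_v(e)\subseteq[0,K]$. It is $[c-1,c]$ if $e$ is shared with number $c$. If $e$ is directed with label $a$, it is $[a-1,a+1]$ at the tail and $[a,a]$ at the head. The two intervals of an edge have the same midpoint. Order the edges by midpoint, breaking ties arbitrarily.

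By (T1) and (T2), no interval at $v$ meets the interior of another interval at $v$. So if $e$ and $e'$ meet at $v$ and $e$ is earlier, then $\max J_v(e)\le\min J_v(e')$. Moreover, $\max J_v(uv)=\min J_u(uv)+1$ for every edge $uv$, whichever end is called $u$. By induction, an increasing trail of length $\ell\ge1$ which arrives at $v$ along $e$ satisfies $\ell\le\max J_v(e)\le K$.

Conversely, take an ordering with no increasing trail longer than $K$. Insert the edges in order, and let $L(v)$ be the current length of a longest increasing trail ending at $v$. Suppose that $uv$ is inserted when $L(u)\le L(v)$. If both values equal $c-1$, then both become $c$, and we make $uv$ shared with number $c$. Otherwise put $a=L(v)$. Then $L(v)$ is unchanged and $L(u)$ jumps from at most $a-1$ to $a+1$; we direct the edge from $u$ to $v$ with label $a$.

An edge occupies a cell $c$ of a vertex only if it raises $L$ there from less than $c$ to at least $c$, which gives (T1). An incoming label at $v$ is a value taken by $L(v)$, and an outgoing label is a value skipped by $L(v)$, which gives (T2).
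\end{proof}

Every edge occupies two cells in total. Counting cells in a densest subgraph therefore recovers the known lower bound.

\begin{cor}[Graham and Kleitman \cite{GK}]\label{cor:lower}
Every graph satisfies $f^*(G)\ge\lceil\mad(G)\rceil$.
\end{cor}

\subsection{Problems considered}
\label{sec:problems}

Our main question is extremal: how far can $f(G)$ and $f^*(G)$ exceed $\mad(G)$? In particular, how large can the altitude be for a given arboricity? We also study the associated decision problem.

\begin{framed}
\noindent
\textbf{\textsc{Altitude}}\\
\textit{Input:} A graph $G$ and a positive integer $K$.\\
\textit{Question:} Does $G$ have an ordering with no increasing path longer than $K$?
\end{framed}

For fixed $K$ this problem is in $\NP$, since an ordering can be checked by examining all paths of length $K+1$.

\subsection{Summary of results}
\label{sec:summary}

Our main result, Theorem~\ref{thm:main}, is that every graph satisfies
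\[
\lceil\mad(G)\rceil\le f^*(G)\le\lceil\mad(G)\rceil+5 .
\]
The upper bound also holds for $f(G)$, and the constant $5$ cannot be replaced by anything less than $2$. For $k\ge2$, the largest altitude of a graph of arboricity at most $k$ lies between $2k+2$ and $2k+5$.

For $k$-degenerate graphs with $k\ge2$, the largest altitude is exactly $2k+2$ (Theorem~\ref{thm:degenerate}), and it is $\NP$-complete to decide whether the altitude is at most $2k+1$ (Theorem~\ref{thm:hard}). Planar graphs have altitude at most $8$, and the largest altitude of a bipartite planar graph is exactly $5$ (Theorems~\ref{thm:planar} and~\ref{thm:bipartite}).

\section{$\NP$-completeness}
\label{sec:hard}

The reduction in this section also supplies our extremal examples.

\begin{thm}\label{thm:hard}
For every fixed $k\ge2$, \textsc{Altitude} with $K=2k+1$ is $\NP$-complete, even for $k$-degenerate graphs of bounded maximum degree and girth greater than $2k+2$.
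\end{thm}

We reduce from the following problem, which is $\NP$-complete by a result of Darmann and D\"ocker \cite{DD}.

\begin{framed}
\noindent
\textbf{\textsc{Monotone NAE-3-SAT-4}}\\
\textit{Input:} A family $\Phi$ of clauses, each a set of three variables, with each variable in at most four clauses.\\
\textit{Question:} Can the variables be given two values so that each clause contains both values?
\end{framed}

Fix $k\ge2$ and $K=2k+1$. A \emph{circuit} is a finite set of nodes, each with a level in $\{0,\dots,4\}$. Each node $x$ of positive level is a \emph{gate}. It has a first input $P$ and a second input $Q$, both of lower level and possibly equal, and we write $x=\langle P,Q\rangle$.

A \emph{realisation} of a circuit is a graph whose vertex set is partitioned into non-empty sets $V_x$, one for each node. For each gate $x=\langle P,Q\rangle$, each vertex of $V_x$ is joined to at most one \emph{first neighbour} in $V_P$ and at most $k-1$ \emph{second neighbours} in $V_Q$. There are no other edges, so the graph is $k$-degenerate. A vertex is \emph{complete} if it has all $k$ of these neighbours. The realisation is \emph{$\eta$-uniform} if every gate $x=\langle P,Q\rangle$ satisfies the following.
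\begin{enumerate}
\item[(U1)] $K(|V_P|+|V_Q|)\le\eta|V_x|$.
\item[(U2)] If $A\subseteq V_P$ and $B\subseteq V_Q$ have densities $\alpha$ and $\beta$, then at least $(\alpha\beta^{k-1}-\eta)|V_x|$ vertices of $V_x$ are complete and have their first neighbour in $A$ and all second neighbours in $B$.
\end{enumerate}
We obtain large girth by the usual deletion method, as in the sparse incomparability lemma \cite{FV,NR}.

\begin{lma}\label{lma:realise}
For every $\eta>0$, every circuit has an $\eta$-uniform realisation of girth greater than $2k+2$.
\end{lma}
\begin{proof}
Fix an integer $M\ge\max\{2K/\eta,4/\eta^2\}$ and let $n$ be large. A node of level $\ell$ receives $M^\ell n$ vertices, so (U1) holds. Every vertex of a gate picks its $k$ neighbours independently and uniformly from the appropriate sets.

Fix a gate $x$ and sets $A,B$. By Hoeffding's inequality, the probability that fewer than $(\alpha\beta^{k-1}-\eta/2)|V_x|$ vertices pick as in (U2) is at most $\exp(-\eta^2|V_x|/2)$. There are at most $4^{|V_x|/M}$ pairs $(A,B)$, so with probability tending to $1$ this happens for no gate and no pair.

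Regard a repeated edge as a cycle of length two. For fixed $\ell$ there are $O(n^\ell)$ ways in which $\ell$ picks could form a cycle, each of probability at most $n^{-\ell}$. By Markov's inequality, with probability tending to $1$ there are at most $\sqrt n$ cycles of length at most $2k+2$. Delete an edge from each. This makes at most $\sqrt n$ vertices incomplete, so (U2) holds for large $n$.
\end{proof}

Now let $\Phi$ be an instance. For each variable $X$, take a node $O_X$ of level $0$, a gate $X=\langle O_X,O_X\rangle$ of level $1$, and a gate $\overline X=\langle X,X\rangle$ of level $2$. For each clause, listed in some order as $(X,Y,Z)$, take gates
\[
P=\langle Y,\overline X\rangle,\qquad Q=\langle Z,\overline X\rangle,\qquad T=\langle P,Q\rangle
\]
of levels $3$, $3$ and $4$. Call this circuit $C_\Phi$. Put $\varepsilon_0=1$, $\varepsilon_\ell=\varepsilon_{\ell-1}^k/(2k+2)$ for $\ell\in[4]$, and $\eta=\varepsilon_3^k/4$.

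\begin{lma}\label{lma:construct}
We can construct in polynomial time an $\eta$-uniform realisation $G$ of $C_\Phi$ with girth greater than $2k+2$ and maximum degree bounded in terms of $k$.
\end{lma}
\begin{proof}
Call two nodes adjacent if one is an input of the other. Every node of $C_\Phi$ is adjacent to at most nine others. We can therefore colour the nodes greedily with $73$ colours so that distinct nodes adjacent to a common node have different colours. The \emph{signature} $\sigma(x)$ of a node consists of its level, its colour and, for a gate, the signatures of its first and second inputs. All possible signatures form a finite circuit which does not depend on $\Phi$. Fix once and for all a realisation $R$ of that circuit as in Lemma~\ref{lma:realise}.

Let $V_x$ be a copy of $V_{\sigma(x)}$, and copy from $R$ the edges between each gate and its inputs. The resulting graph $G$ inherits (U1) and (U2). By the choice of colouring, the natural homomorphism from $G$ to $R$ is injective on every neighbourhood. Hence $\Delta(G)\le\Delta(R)$. Also, each cycle of $G$ maps to a closed walk which never backtracks, so the girth of $G$ is at least that of $R$.
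\end{proof}

In a $K$-timetable, the outgoing labels at a vertex are distinct elements of $[2k]$, no two of them consecutive. There are at most $k$ of them, and if there are exactly $k$ then they form one of the sets
\[
S_j=\{1,3,\dots,2j-1\}\cup\{2j+2,2j+4,\dots,2k\},\qquad 0\le j\le k.
\]
We then say that the vertex has \emph{type} $j$. The type is the number of odd labels.

\begin{claim}\label{clm:rule}
Let $u$ have $k$ outgoing edges in a $K$-timetable.
\begin{enumerate}
\item If each of their heads has type $0$ or $k$, then the type of $u$ is the number of heads of type $0$.
\item Their heads cannot all have the same type $j$ with $0<j<k$.
\end{enumerate}
\end{claim}
\begin{proof}
By (T2), a head of type $0$ forces an odd label and a head of type $k$ forces an even label. This proves the first part. In the second, the labels at $u$ would be all $k$ elements of $[2k]\setminus S_j$, and these include both $2j$ and $2j+1$.
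\end{proof}

\begin{lma}\label{lma:complete}
If $\Phi$ is a yes-instance, then $G$ has a $K$-timetable.
\end{lma}
\begin{proof}
Write a solution as $\tau(X)\in\{0,k\}$. We extend $\tau$ to all gates. All edges will be directed from gates to inputs, and each vertex of $V_x$ will use distinct labels from $S_{\tau(x)}$. Then (T1) holds, and for (T2) it suffices that an edge into a gate $y$ has its label outside $S_{\tau(y)}$. We describe the labels at complete vertices; other vertices simply omit the missing edges.

At level $1$ there is no constraint. For a gate $x$ of level $2$ or $3$, let $\tau(x)$ be the number of its $k$ edges which lead to an input with value $0$. Give these edges the odd labels of $S_{\tau(x)}$, and give the others the even labels. In particular $\tau(\overline X)=k-\tau(X)$.

Consider a clause $(X,Y,Z)$. If $\tau(X)=0$, then $\tau(P),\tau(Q)\in\{0,1\}$, and at least one of them is $0$ because the clause is satisfied. Put $\tau(T)=k$ and use label $1$ on an edge to an input with value $0$. The remaining labels $3,5,\dots,2k-1$ avoid $S_0\cup S_1$. If $\tau(X)=k$, then $\tau(P),\tau(Q)\in\{k-1,k\}$, and at least one of them is $k$. Put $\tau(T)=0$ and use label $2k$ on an edge to an input with value $k$. The remaining labels $2,4,\dots,2k-2$ avoid $S_{k-1}\cup S_k$.
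\end{proof}

\begin{lma}\label{lma:sound}
If $G$ has a $K$-timetable, then $\Phi$ is a yes-instance.
\end{lma}
\begin{proof}
For each node $x$ of level $\ell$ we choose a set $A_x\subseteq V_x$ of density at least $\varepsilon_\ell$. At level $0$, take $A_x=V_x$. Now let $x=\langle P,Q\rangle$ be a gate of level $\ell$.

At any vertex, at most $K$ incident edges are not directed into it, since each such edge occupies one of its cells. By (U1), all but $\eta|V_x|$ vertices of $V_x$ therefore have all their edges to the inputs directed outwards. By (U2), a proportion of at least $\varepsilon_{\ell-1}^k-2\eta\ge\varepsilon_{\ell-1}^k/2$ of the vertices of $V_x$ have $k$ outgoing edges, with the first neighbour in $A_P$ and the second neighbours in $A_Q$. Let $\tau(x)$ be the most frequent type among these vertices, and let $A_x$ consist of those which have this type. Its density is at least $\varepsilon_\ell$.

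Applying Claim~\ref{clm:rule} to a vertex of $A_{\overline X}$ gives $\tau(X)\in\{0,k\}$ and $\tau(\overline X)=k-\tau(X)$. Suppose that some clause has $\tau(X)=\tau(Y)=\tau(Z)$. By the first part of the claim, $\tau(P)$ and $\tau(Q)$ are both $1$ or both $k-1$. Any vertex of $A_T$ then contradicts the second part. So $\tau$ is a solution of $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By Observation~\ref{obs:girth} and Lemma~\ref{lma:timetable}, the graph $G$ from Lemma~\ref{lma:construct} has altitude at most $K$ exactly when it has a $K$-timetable. Now apply Lemmas~\ref{lma:complete} and~\ref{lma:sound}.
\end{proof}

The lines of the Fano plane form a no-instance, which gives the following.

\begin{cor}\label{cor:example}
For every $k\ge2$ there is a $k$-degenerate graph $G$ with $f(G)\ge2k+2$. In particular, $f(G)\ge\lceil\mad(G)\rceil+2$ for this graph.
\end{cor}

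\section{General bounds and an additive approximation}
\label{sec:general}

We now prove the main result.

\begin{thm}\label{thm:main}
Let $k\ge1$ be an integer. If $\mad(G)\le2k+1$, then $f^*(G)\le2k+5$. Consequently, every graph satisfies
\[
\lceil\mad(G)\rceil\le f^*(G)\le\lceil\mad(G)\rceil+5 .
\]
\end{thm}

Section~\ref{sec:layers} explains how to combine layered forests cheaply. Section~\ref{sec:position} shows how one vertex should choose its parities, and Section~\ref{sec:together} lets all vertices do so at once.

\subsection{Synchronising the layers}
\label{sec:layers}

We first record the alternating-layer ordering of \cite{EMS} in the language of timetables, allowing one cycle in each component.

\begin{lma}\label{lma:pseudoforest}
If every component of $G$ contains at most one cycle, then $f^*(G)\le3$.
\end{lma}
\begin{proof}
Make the edges of each cycle shared, numbering them by a proper edge colouring with $1,2,3$. Direct every other edge towards the cycle of its component, or towards a chosen root if there is no cycle. Label it $1$ or $2$ according to the parity of the distance from its tail to that cycle or root. This is a $3$-timetable.
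\end{proof}

The next lemma interleaves $k$ such orderings. The parity of $r_i(v)$ plays the role of the layer parity of $v$ in the $i$th forest.

\begin{lma}\label{lma:offsets}
Suppose that each vertex $v$ has integers $0\le r_1(v)\le\dots\le r_k(v)\le s$. Say that an index $i$ \emph{separates} an edge $uv$ if $|r_i(u)-r_i(v)|=1$. Suppose that we can assign to the edges distinct pairs $(u,i)$, where $u$ is an end of the edge and $i$ separates it. Then $f^*(G)\le2k+s$.
\end{lma}
\begin{proof}
Put $a_i(v)=2i-1+r_i(v)\in[2k+s-1]$. For a fixed vertex, any two of these numbers differ by at least two. If $uv$ is assigned $(u,i)$, direct it from $u$ to $v$ with label $a_i(u)$. Then (T1) holds. Since $a_i(u)=a_i(v)\pm1$, the label is not of the form $a_j(v)$, so (T2) holds as well.
\end{proof}

We use the $2k$ parity patterns which change at most once. They can be arranged in a circle. For a \emph{position} $x\in\Z_{2k}$, represented by an integer in $[2k]$, define
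\[
r^x=\begin{cases}
(\underbrace{1,\dots,1}_{x},\underbrace{2,\dots,2}_{k-x}) & \text{if } x\le k,\\[3ex]
(\underbrace{0,\dots,0}_{x-k},\underbrace{1,\dots,1}_{2k-x}) & \text{if } x>k.
\end{cases}
\]
These sequences are admissible in Lemma~\ref{lma:offsets} with $s=2$. Let $\sep(x,y)$ be the set of indices at which $r^x$ and $r^y$ have different parities. At these indices the entries differ by exactly one. Moving from $x-1$ to $x$ changes the parity at just one index, namely $x$ modulo $k$. This gives the following.

\begin{obs}\label{obs:arc}
For $0\le j\le k$ we have $\sep(x,x+j)=\{x+1,\dots,x+j\}$, with indices taken modulo $k$.
\end{obs}

\subsection{Choosing one position}
\label{sec:position}

Nearby positions are separated by few indices, so a vertex should keep away from its neighbours on the circle. Define $g\colon\Z_{2k}\to\Z$ by
\[
g(x)=x(2k-x)\qquad\text{for }0\le x\le2k,
\]
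and note that $g(-x)=g(x)$. Maximising a sum of these terms gives Hall's condition up to an error of one half.

\begin{lma}\label{lma:position}
Let $\mu$ be a non-negative weighting of $\Z_{2k}$ with total weight $m$, and suppose that $\theta$ maximises $U(y)=\sum_x\mu(x)g(y-x)$. Then for every proper subset $I$ of $[k]$,
\[
\sum_{x:\ \sep(\theta,x)\subseteq I}\mu(x)\le\frac mk\Bigl(|I|+\frac12\Bigr).
\]
\end{lma}
\begin{proof}
By Observation~\ref{obs:arc}, we may rotate positions and indices so that $\theta=0$. Let $p$ and $q$ be the lengths of the longest initial and final segments of $[k]$ contained in $I$. As $I\ne[k]$, we have $p+q\le|I|$, and the positions in the sum are exactly $-q,\dots,p$. Write $\mu[a,b]=\mu(a)+\dots+\mu(b)$. It suffices to prove that
\begin{equation}\label{eq:goal}
2k\,\mu[-q,p]\le m(2p+2q+1).
\end{equation}

The second difference $g(x+1)-2g(x)+g(x-1)$ equals $4k-2$ at $x=0$ and $-2$ elsewhere. Hence
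\begin{equation}\label{eq:second}
U(y+1)-2U(y)+U(y-1)=4k\mu(y)-2m .
\end{equation}
Put $\alpha=U(0)-U(1)$ and $\beta=U(0)-U(-1)$. Both are non-negative, and \eqref{eq:second} at $y=0$ gives
\begin{equation}\label{eq:zero}
2k\mu(0)=m-\frac{\alpha+\beta}2 .
\end{equation}
In particular $\alpha+\beta\le2m$. If $p\ge1$, then summing \eqref{eq:second} twice gives
\begin{align*}
0\ge U(2p)-U(0)&=-2p\alpha+\sum_{j=1}^{2p-1}(2p-j)\bigl(4k\mu(j)-2m\bigr)\\
&\ge-2p\alpha+4kp\,\mu[1,p]-2mp(2p-1).
\end{align*}
Together with the symmetric calculation, this shows that
\begin{equation}\label{eq:sides}
2k\,\mu[1,p]\le\alpha+m(2p-1)\ \text{ if }p\ge1,\qquad
2k\,\mu[-q,-1]\le\beta+m(2q-1)\ \text{ if }q\ge1 .
\end{equation}

We add \eqref{eq:zero} to whichever inequalities in \eqref{eq:sides} apply. If $p=q=0$, the total is at most $m$. If $p\ge1$ and $q=0$, it is at most $2mp+(\alpha-\beta)/2\le m(2p+1)$, and the case $p=0$, $q\ge1$ is symmetric. If $p,q\ge1$, it is at most $m(2p+2q-1)+(\alpha+\beta)/2\le m(2p+2q)$. In each case \eqref{eq:goal} holds.
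\end{proof}

\subsection{Choosing all positions together}
\label{sec:together}

Suppose that we oriented the edges and let each vertex keep away from its out-neighbours. Directed cycles could then prevent the vertices from being satisfied simultaneously. Instead we divide each edge fractionally between its ends, in a way that makes all the individual objectives part of one global objective. Vertex weights serve a similar purpose in work on majority colourings of digraphs \cite{GKP,KnoxSamal}. The division we need has the form of the paired comparison model of Zermelo \cite{Zermelo}, and we include a proof that it exists.

\begin{lma}\label{lma:weights}
If $\kappa>\mad(G)/2$, then there are weights $z_v>0$ such that every vertex $u$ satisfies
\[
\sum_{v\in N(u)}\frac{z_u}{z_u+z_v}\le\kappa .
\]
\end{lma}
\begin{proof}
For $y\in[0,\infty)^V$, let
\[
\Psi(y)=\kappa\sum_{v}y_v+\sum_{uv\in E}\log\bigl(e^{-y_u}+e^{-y_v}\bigr).
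\]
The term for $uv$ is at least $-\min\{y_u,y_v\}$. Writing $G_s$ for the subgraph induced by $\{v:y_v>s\}$, we have
\[
\sum_{uv\in E}\min\{y_u,y_v\}=\int_0^\infty|E(G_s)|\,ds\le\frac{\mad(G)}2\int_0^\infty|V(G_s)|\,ds=\frac{\mad(G)}2\sum_vy_v .
\]
Thus $\Psi(y)\ge(\kappa-\mad(G)/2)\sum_vy_v$, and $\Psi$ attains its minimum. At a minimiser every partial derivative is non-negative, because each coordinate can be increased. With $z_v=e^{-y_v}$, the derivative in $y_u$ is $\kappa-\sum_{v\in N(u)}z_u/(z_u+z_v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\mad(G)\le2k+1$, and apply Lemma~\ref{lma:weights} with $\kappa=k+\frac12+\frac1{4k}$. For each edge $uv$ put $w(u,v)=z_u/(z_u+z_v)$, so that $w(u,v)+w(v,u)=1$. Choose $\theta\colon V\to\Z_{2k}$ to maximise
\[
\sum_{uv\in E}\frac{g(\theta(u)-\theta(v))}{z_u+z_v},
\]
and write $\sep(uv)$ for $\sep(\theta(u),\theta(v))$.

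We claim that, for every vertex $u$ and every $I\subseteq[k]$,
\begin{equation}\label{eq:local}
\sum_{v\in N(u):\ \sep(uv)\subseteq I}w(u,v)\le|I|+1 .
\end{equation}
For $I=[k]$ this holds because $\kappa\le k+1$, so suppose that $|I|\le k-1$. Take the terms of the objective which involve $u$ and multiply them by $z_u$. We see that $\theta(u)$ maximises $\sum_{v\in N(u)}w(u,v)g(y-\theta(v))$ over $y\in\Z_{2k}$. By Lemma~\ref{lma:position}, the left side of \eqref{eq:local} is at most
\[
\frac\kappa k\Bigl(|I|+\frac12\Bigr)\le|I|+\frac12+\frac12\Bigl(1+\frac1{2k}\Bigr)\Bigl(1-\frac1{2k}\Bigr)<|I|+1,
\]
as claimed.

Introduce a spare index $0$. Say that a pair $(u,i)$ is \emph{available} to an edge $e$ if $u$ is an end of $e$ and $i\in\sep(e)\cup\{0\}$. Consider any set $F$ of edges. For each vertex $u$ incident with $F$, let $I_u$ be the union of the sets $\sep(e)$ over the edges $e\in F$ at $u$. By \eqref{eq:local}, the number of pairs available to at least one edge of $F$ is
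\[
\sum_u\bigl(|I_u|+1\bigr)\ge\sum_u\ \sum_{v:\ uv\in F}w(u,v)=|F| .
\]
By Hall's theorem, we can assign distinct available pairs to all the edges.

Let $E_0$ be the set of edges which receive the index $0$. Each component of $(V,E_0)$ has no more edges than vertices, so $f^*((V,E_0))\le3$ by Lemma~\ref{lma:pseudoforest}. Lemma~\ref{lma:offsets}, applied with the sequences $r^{\theta(v)}$, gives $f^*((V,E\setminus E_0))\le2k+2$. By Observation~\ref{obs:sum}, $f^*(G)\le2k+5$.

For the final statement let $d=\lceil\mad(G)\rceil$. The lower bound is Corollary~\ref{cor:lower}. If $d\le1$, then $G$ has maximum degree at most one and the upper bound is trivial. Otherwise take $k=\lfloor d/2\rfloor$.
\end{proof}

Together with Corollary~\ref{cor:example}, this closes the gap for bounded arboricity up to an additive constant.

\begin{cor}\label{cor:arboricity}
For $k\ge2$, the largest altitude of a graph of arboricity at most $k$ is at least $2k+2$ and at most $2k+5$.
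\end{cor}

The maximum average degree can be computed in polynomial time \cite{Goldberg}. Using Observation~\ref{obs:girth}, we obtain an approximation for the values that Section~\ref{sec:hard} shows to be hard to compute exactly.

\begin{cor}\label{cor:approx}
The value $f^*(G)$ can be approximated in polynomial time with additive error at most $5$. The same holds for $f(G)$ when the girth of $G$ exceeds $\lceil\mad(G)\rceil$.
\end{cor}

\section{Sharper results for special cases}
\label{sec:special}

In this section we consider two classes for which the spare index is not needed.

\subsection{Degenerate graphs}

In a degenerate graph the positions can be chosen one at a time. All weights are then integers, so the error of one half in Lemma~\ref{lma:position} disappears.

\begin{thm}\label{thm:degenerate}
Every $k$-degenerate graph $G$ satisfies $f(G)\le f^*(G)\le2k+2$, and a suitable ordering can be found in polynomial time. For every $k\ge2$, some $k$-degenerate graph has altitude exactly $2k+2$.
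\end{thm}
\begin{proof}
List the vertices so that each has at most $k$ earlier neighbours, and process them in turn. At a vertex $u$, let $\mu(x)$ be the number of earlier neighbours with position $x$, and choose $\theta(u)$ as in Lemma~\ref{lma:position}. For a proper subset $I$ of $[k]$, the number of earlier neighbours $v$ with $\sep(\theta(u),\theta(v))\subseteq I$ is at most $|I|+\frac12$, and hence at most $|I|$. This bound also holds for $I=[k]$.

By Hall's theorem, the edges from $u$ to its earlier neighbours can be given distinct separating indices. Lemma~\ref{lma:offsets} now gives the upper bound. Each step, including the passage from a timetable to an ordering, takes polynomial time. The last statement follows from Corollary~\ref{cor:example}.
\end{proof}

\subsection{Planar graphs}

We use the Four Colour Theorem \cite{AH}, and the fact that a bipartite planar graph has at most twice as many edges as vertices.

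\begin{thm}\label{thm:planar}
Every planar graph $G$ satisfies $f(G)\le f^*(G)\le8$.
\end{thm}
\begin{proof}
Take a proper $4$-colouring of $G$, and give the four colour classes the sequences
\[
(1,2,2),\qquad(0,1,2),\qquad(0,0,1),\qquad(1,1,1).
\]
Any two of these differ in parity at exactly two indices, so every edge is separated by exactly two indices. Let $F$ be a set of edges, and let $F_i$ consist of the edges of $F$ separated by $i$. Then $F_i$ forms a bipartite planar graph, so it is incident with at least $|F_i|/2$ vertices. The number of pairs $(u,i)$ which could be assigned to some edge of $F$ is therefore at least $(|F_1|+|F_2|+|F_3|)/2=|F|$. By Hall's theorem, Lemma~\ref{lma:offsets} applies with $k=3$ and $s=2$.
\end{proof}

In the bipartite case we can determine the exact value.

\begin{thm}\label{thm:bipartite}
The largest altitude of a bipartite planar graph is $5$.
\end{thm}
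\begin{proof}
For the upper bound, give the two sides the sequences $(0,0)$ and $(1,1)$. Both indices separate every edge, and every set $F$ of edges is incident with at least $|F|/2$ vertices. By Hall's theorem, Lemma~\ref{lma:offsets} applies with $k=2$ and $s=1$.

For the lower bound, join two vertices $u$ and $v$ to each of $w_1,\dots,w_{18}$. For each $i<18$, add three \emph{connectors}, each adjacent to $w_i$ and $w_{i+1}$. This graph is bipartite and planar. Suppose that an ordering $t$ has no increasing path of length five. Call $w_i$ \emph{good} if, for some $h\in\{u,v\}$, the edge $w_ih$ is later than every edge from $w_i$ to a connector, and at least two edges at $h$ are later still.

List the vertices $w_i$ with $t(w_iu)<t(w_iv)$ as $x_1,x_2,\dots$, in increasing order of the times of their edges to $v$. If there are at least three, write $\{x_1,x_2\}=\{a,b\}$ with $t(au)<t(bu)$. For $j\ge3$, the path $a,u,b,v,x_j$ is increasing. It cannot be extended, so every edge from $x_j$ to a connector is earlier than $x_jv$. Hence every vertex in the list is good, except possibly the first two and the last two. The same argument applies with $u$ and $v$ exchanged, so at most eight of the $w_i$ are not good.

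It follows that two consecutive vertices $w,w'$ are both good. Exchanging their names if necessary, we can find two of their three common connectors, $c_1$ and $c_2$, with $t(wc_j)<t(c_jw')$ for $j=1,2$. We may assume that $t(wc_1)<t(wc_2)$. Let $h$ witness that $w'$ is good, and choose $w''\ne w$ with $t(hw'')>t(w'h)$. Then $c_1,w,c_2,w',h,w''$ is an increasing path of length five, a contradiction.
\end{proof}

\section{Conclusions and future work}

We have shown that the maximum average degree determines, to within an additive constant, how short the increasing trails of a graph can be made. The exact value is $\NP$-hard to compute, both for trails and for paths. We have not found the best constant, and the following would settle both this and the exact value in Corollary~\ref{cor:arboricity}.

\begin{openproblem}
Does every graph satisfy $f^*(G)\le\lceil\mad(G)\rceil+2$?
\end{openproblem}

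For planar graphs our results leave four possible values.

\begin{openproblem}
Is the largest altitude of a planar graph $5$, $6$, $7$ or $8$?
\end{openproblem}

Two algorithmic questions also remain. The proof of Theorem~\ref{thm:main} needs only a local maximum of the objective, but we have not shown that one can be found in polynomial time. Thus Corollary~\ref{cor:approx} approximates the optimal value without producing an ordering. Finally, Theorem~\ref{thm:hard} covers the odd thresholds $K\ge5$, and it would be natural to complete the classification for the other fixed values of $K$.

\end{document}
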